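\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\RSFH}{\mathit{RSFH}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\s}{\mathfrak s}
\newcommand{\wt}{\widetilde}

\title[Virtual detection in real sutured Floer homology]{Real sutured Floer homology virtually detects tautness and the Thurston norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{real Heegaard Floer homology, sutured manifolds, finite covers}

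\begin{document}

\begin{abstract}
Real sutured Floer homology can vanish on taut sutured manifolds, and it detects neither the genus nor the fiberedness of a knot. We show that these failures disappear in finite covers. For an irreducible real sutured manifold with non-empty fixed set, the real Floer homology of every sufficiently deep equivariant cover is zero exactly when the manifold is not taut, and has rank one exactly when it is a product. Such covers also detect the genus and fiberedness of strongly invertible knots. In the other direction, we show that real sutured Floer homology is unchanged by half-integral surgery on any periodic link.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A $3$-manifold with an orientation-preserving involution has \emph{real} Floer homology groups, obtained by counting only the configurations that are invariant under the involution combined with conjugation. These invariants first appeared in Seiberg--Witten theory, where they have had striking applications; see for example \cite{Li22,Miy23}. Guth and Manolescu \cite{GM25} constructed a Heegaard Floer version. It has since been related to the classical theory by a spectral sequence \cite{Hen25}, and extended to links \cite{Xia26}, to bordered manifolds \cite{LO26}, and, by Binns, Guth and Xiao \cite{BGX26}, to sutured manifolds.

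Much of the strength of the classical theory comes from its detection theorems. Building on Gabai's hierarchies \cite{Gab83}, Juh\'asz showed that the sutured Floer homology $\SFH$ of an irreducible balanced sutured manifold is non-zero exactly when the manifold is taut, and has rank one exactly when it is a product \cite{Juh06,Juh08}. Knot Floer homology detects the genus \cite{OS04} and fiberedness \cite{Ghi08,Ni07}. Binns, Guth and Xiao proved a decomposition formula for their invariant $\RSFH$ and constructed real hierarchies, but found counterexamples to the real analogues of all of these statements. They asked for topological characterizations of the real sutured manifolds for which $\RSFH$ has rank zero or one.

Our main result answers both questions up to finite covers.

\begin{theorem}\label{thm:main}
Let $(Y,\gamma,\tau)$ be a connected, irreducible, balanced real sutured manifold with $\fix(\tau)\neq\emptyset$. For every sufficiently deep real cover $(\wt Y,\wt\gamma,\wt\tau)$,
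\[
\dim \RSFH(\wt Y,\wt\gamma,\wt\tau)\
\begin{cases}
=0&\text{if $(Y,\gamma)$ is not taut,}\\
=1&\text{if $(Y,\gamma)$ is a product,}\\
\geq 2&\text{otherwise.}
\end{cases}
\]
\end{theorem}

Here, a \emph{real cover} is a connected finite cover together with an involution that covers $\tau$. A statement holds for \emph{every sufficiently deep} real cover if there is a finite-index subgroup $N\subset\pi_1(Y)$ such that it holds whenever $\pi_1(\wt Y)\subset N$. The hypothesis on $\fix(\tau)$ guarantees that such covers exist for every $N$; see Section~\ref{sub:covers}.

Deep covers also recover the sutured Floer polytope \cite{Juh10}, and hence the sutured Thurston norm \cite{FJR11}, on the space $V=H_2(Y,\partial Y;\R)^{-\tau_*}$ of real classes. Suppose that $Y$ is strongly balanced, and fix a boundary trivialization $t$. Let $p\colon\wt Y\to Y$ be a real cover of degree $n$, with transfer map $p^!$. A relative $\mathrm{Spin}^c$ structure $\s$ on $\wt Y$, real or not, defines a functional on $V$ by
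\[
\ell_\s(a)=\tfrac1{2n}\langle c_1(\s,p^*t),p^!a\rangle .
\]
Let $P^R(p)\subset V^*$ be the convex hull of the $\ell_\s$ with $\RSFH(\wt Y,\s)\ne0$. Let $P\subset V^*$ be defined in the same way from the classical group $\SFH(Y,\gamma)$ and the trivial cover.

\begin{theorem}\label{thm:polytope}
Let $(Y,\gamma,\tau)$ be as in Theorem~\ref{thm:main}. Suppose that it is taut and strongly balanced, and that $\partial\colon H_2(Y,\partial Y)\to H_1(\partial Y)$ is injective. Then $P^R(p)=P$ for every sufficiently deep real cover $p$.
\end{theorem}

The homological hypothesis holds for every submanifold of $S^3$. For knots we obtain the following.

\begin{corollary}\label{cor:knots}
Let $K\subset S^3$ be a strongly invertible knot of genus $g$, with Seifert surface $F$ and real sutured exterior $Y$. Let $p\colon \wt Y\to Y$ be a sufficiently deep real cover, of degree $n$, and grade $\RSFH(\wt Y)$ by $\frac12\langle c_1(\s,p^*t),[p^{-1}(F)]\rangle$. Then the highest and lowest non-zero gradings differ by $2ng$. The lowest summand has rank one if and only if $K$ is fibered.
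\end{corollary}

Without a cover, the first statement already fails for the knot $8_3$ \cite[Section~10]{BGX26}.

To prove these results we study the last term of a real hierarchy. Unlike the last term of a classical hierarchy, it can have components bounded by tori on which $\tau$ acts as a translation, and these can have trivial real Floer homology. We unwrap such tori in a finite cover and then continue the hierarchy. This may produce new tori of the same kind, since a Seifert piece can contain infinitely many of them in covers of every depth. The main work is to make the process terminate.

Our second goal is to explain why the classical statements cannot hold in $Y$ itself. A \emph{periodic link} is a link in $\mathrm{int}(Y)\setminus\fix(\tau)$ each of whose components is preserved by $\tau$. A surgery on it is \emph{even} if every surgery slope has even distance from the corresponding meridian, as is the case for half-integral surgery. The involution then extends freely over the new solid tori.

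\begin{theorem}\label{thm:surgery}
If $(Y',\gamma,\tau')$ is obtained from a balanced real sutured manifold $(Y,\gamma,\tau)$ by even surgery on a periodic link, then $\RSFH(Y',\gamma,\tau')\cong\RSFH(Y,\gamma,\tau)$.
\end{theorem}

Combining Theorems~\ref{thm:main} and~\ref{thm:surgery} gives a statement with no reference to Floer homology.

\begin{corollary}\label{cor:rigid}
Let $Y$ be as in Theorem~\ref{thm:main} and taut, and let $\wt Y$ be a sufficiently deep real cover. Then every irreducible sutured manifold obtained by even surgery on a periodic link in $\wt Y$ is taut.
\end{corollary}

The closest precedents for Theorems~\ref{thm:main} and~\ref{thm:polytope} are the theorems that twisted homology detects fiberedness, the Thurston norm and tautness \cite{FV11,FV15,FK13}. They do not imply our non-vanishing results, because the classical Euler characteristic determines only the parity of $\dim\RSFH$. In fact, in the third case of Theorem~\ref{thm:main} this dimension is even. The closest precedent for Theorem~\ref{thm:surgery} is the excision theorem along tori behind the satellite formula of Miyazawa, Park and Taniguchi in real Seiberg--Witten theory \cite{MPT25}. Our proof instead uses the surgery exact triangle, a real version of which was given for closed manifolds by Lipshitz and Ozsv\'ath \cite{LO26}.

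We do not characterize the vanishing of $\RSFH(Y,\gamma,\tau)$ without passing to a cover. In that form the question of \cite{BGX26} remains open. Theorem~\ref{thm:surgery} shows that any answer must be invariant under even periodic surgery, which tautness is not (Example~\ref{ex:even}).

\subsection*{Organization}
Section~\ref{sec:prelim} states the results that we use and introduces real covers. Section~\ref{sec:ends} analyzes the ends of real hierarchies. Theorems~\ref{thm:main} and~\ref{thm:polytope} and Corollary~\ref{cor:knots} are proved in Section~\ref{sec:detection}. Theorem~\ref{thm:surgery} and Corollary~\ref{cor:rigid} are proved in Section~\ref{sec:surgery}.

\section{Preliminaries}\label{sec:prelim}

In this section, we collect the facts that we need about real sutured manifolds and their covers. Floer homology has coefficients in $\Z/2$. All sutured manifolds are balanced, and we often omit $\gamma$ and $\tau$ from the notation.

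\subsection{Real sutured Floer homology}
A real sutured manifold is a sutured manifold $(Y,\gamma)$ with an orientation-preserving involution $\tau$ that exchanges $R_+(\gamma)$ and $R_-(\gamma)$. It has a real Heegaard diagram $(\Sigma,\bm\alpha,\bm\beta,\tau)$, in which $\tau$ reverses the orientation of $\Sigma$ and $\beta_i=\tau(\alpha_i)$. For an admissible diagram with $d$ curves of each kind, $\RSFH(Y)$ is the Floer homology of $\T_\alpha$ with the fixed set $M^R$ of the induced involution of $\mathrm{Sym}^d(\Sigma)$. The generators are the $\tau$-invariant points of $\T_\alpha\cap\T_\beta$. The group $\RSFH(Y)$ is a tensor product over the $\tau$-orbits of components of $Y$, and a pair $Z\sqcup\tau(Z)$ of exchanged components contributes $\SFH(Z)$ \cite[Sections~2 and~3]{BGX26}.

\begin{lemma}\label{lem:parity}
We have $\dim\RSFH(Y)\equiv\dim\SFH(Y)\pmod 2$. These numbers are odd if and only if $H_1(Y,R_-(\gamma);\Z)$ is finite of odd order.
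\end{lemma}

\begin{proof}
The non-invariant points of $\T_\alpha\cap\T_\beta$ come in pairs. Both dimensions are therefore congruent to $|\T_\alpha\cap\T_\beta|$, and hence to the determinant of the matrix $(\alpha_i\cdot\beta_j)$. This matrix presents $H_1(Y,R_-(\gamma);\Z)$.
\end{proof}

A decomposing surface $S$ is \emph{real} if $\tau(S)=-S$. Suppose that $S$ has no closed components. It is \emph{nice} if, in each component of $R(\gamma)$, the closed curves of $S\cap R(\gamma)$ are parallel, coherently oriented and boundary-coherent. It is \emph{good} if every component of $\partial S$ meets both $R_+(\gamma)$ and $R_-(\gamma)$. Good surfaces are nice. Conversely, a nice real surface can be replaced by a good real surface in the same homology class that gives the same decomposition \cite[Section~9.2]{BGX26}.

If $Y$ is strongly balanced, the $\mathrm{Spin}^c$ structures that are outer with respect to $S$ are those for which $\langle c_1(\s,t),[S]\rangle$ equals a certain integer $c(S,t)$. If $S$ is nice and $Y\overset S\rightsquigarrow Y'$, then $\SFH(Y')$ is the sum of the outer summands of $\SFH(Y)$ \cite[Theorem~1.3]{Juh08}, and the summands with $\langle c_1(\s,t),[S]\rangle<c(S,t)$ vanish \cite[Theorem~4.1]{Juh10}. We use the following real counterparts.

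\begin{theorem}[{\cite[Sections~9--11]{BGX26}}]\label{thm:BGX}
Let $Y$ be a real sutured manifold.
\begin{enumerate}
\item\label{it:dec} If $Y$ is strongly balanced and $Y\overset S\rightsquigarrow Y'$ with $S$ nice and real, then $\RSFH(Y')$ is the sum of the outer summands of $\RSFH(Y)$.
\item\label{it:van} If $Y$ is irreducible and not taut, then $\RSFH(Y)=0$.
\item\label{it:adj} In the situation of \eqref{it:dec}, if $Y$ and $Y'$ are taut, then $\RSFH(Y,\s)=0$ whenever $\langle c_1(\s,t),[S]\rangle<c(S,t)$.
\item\label{it:surf} If $Y$ is taut and $a\in H_2(Y,\partial Y)^{-\tau_*}$ has $\partial a\ne0$, then there is a taut decomposition of $Y$ along a nice real surface $S$ with $\partial[S]=2\partial a$.
\item\label{it:hier} If $Y$ is taut, then a finite sequence of taut decompositions along nice real surfaces leads to a manifold $Y_n$ with $H_1(\partial Y_n)^{-\tau_*}=0$.
\end{enumerate}
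\end{theorem}

The surfaces in \eqref{it:hier} are real product disks and surfaces provided by \eqref{it:surf}.

\begin{definition}
A \emph{good sequence} is a sequence $Y=Y_0\rightsquigarrow\dots\rightsquigarrow Y_n$ of decompositions along good real surfaces in which every $Y_i$ is taut. It is a \emph{hierarchy} if $H_1(\partial Y_n)^{-\tau_*}=0$. In that case the components of $Y_n$ are its \emph{terminal pieces}. A torus is \emph{rotating} if $\tau$ preserves it and acts on it as a translation.
\end{definition}

We regard each $Y_i$ as an invariant submanifold of $Y$. Every good sequence extends to a hierarchy. A terminal piece is either a ball with one suture, or an invariant irreducible manifold whose boundary consists of rotating tori \cite[Section~11]{BGX26}.

\begin{lemma}\label{lem:good}
Let $Y_0\rightsquigarrow\dots\rightsquigarrow Y_n$ be a good sequence.
\begin{enumerate}
\item We have $\dim\RSFH(Y_n)\le\dim\RSFH(Y_0)$.
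\item Each component of $Y_n$ is $\pi_1$-injective in $Y_0$.
\item The preimage of the sequence in any real cover is a good sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to consider one decomposition $Y\overset S\rightsquigarrow Y'$. We can make $Y$ strongly balanced by attaching symmetric pairs of product $1$-handles away from $S$. This changes neither real Floer group \cite[Section~4.2]{BGX26}, so (1) follows from Theorem~\ref{thm:BGX}\eqref{it:dec}.

Since $S$ is good, $R_+(\gamma')$ is obtained from a copy of $S$ by attaching pieces of $R_+(\gamma)$ along arcs, and likewise for $R_-(\gamma')$. As $R(\gamma')$ is incompressible, both copies of $S$ are $\pi_1$-injective in $Y'$. This gives (2). For (3), goodness passes to covers by its definition, and finite covers of taut sutured manifolds are taut \cite{Gab83}.
\end{proof}

\subsection{Real covers}\label{sub:covers}
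Let $Y$ be connected and irreducible, and write $\pi=\pi_1(Y)$. Let $G$ be the group of all lifts of $\mathrm{id}$ and $\tau$ to the universal cover. It contains $\pi$ with index two, and we call the elements of $G\setminus\pi$ \emph{odd}. Real covers correspond to finite-index subgroups $G'\subset G$ that contain an odd element, with $\pi_1(\wt Y)=G'\cap\pi$.

In the definition of ``sufficiently deep'' we may take $N$ to be normal in $G$. If $\tau$ has a fixed point, then $G$ has an odd element $\sigma$ of order two, and $N\cup N\sigma$ defines a real cover with fundamental group $N$. In general there are finitely many real covers with fundamental group $N$. Every real cover $G'$ with $G'\cap\pi\subset N$ factors through one of them, namely $G'N$.

A connected, invariant, $\pi_1$-injective subspace $E\subset Y$ has its own group $G_E\subset G$, defined up to conjugacy, which contains $\pi_1(E)$ with index two. For a rotating torus, $G_E\cong\Z^2$.

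Abelian subgroups of $\pi$ are separable \cite{Ham01}. Hence, if $A\subset\pi$ is abelian and $A_0\subset A$ has finite index, there is a finite-index subgroup $N\subset\pi$, normal in $G$, with $N\cap A\subset A_0$. We use this twice.

\begin{lemma}\label{lem:unwrap}
If $G_E$ is free abelian, then in every sufficiently deep real cover no component of the preimage of $E$ is invariant.
\end{lemma}

\begin{proof}
Choose $N$ such that every element of $N\cap G_E$ is a fourth power in $G_E$. Suppose that $G'\cap\pi\subset N$ and that some component of the preimage is invariant. Then $G'$ contains a conjugate of an odd element $x\in G_E$. As $N$ is normal, $x^2\in N$, so $x^2=y^4$ for some $y\in G_E$. Then $x=y^2$ is not odd, a contradiction.
\end{proof}

\begin{lemma}\label{lem:product}
Let $J\subset Y$ be a connected, $\pi_1$-injective Seifert fibered submanifold with incompressible boundary. In every sufficiently deep cover, each component of the preimage of $J$ is a trivial circle bundle.
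\end{lemma}

\begin{proof}
Let $h$ be a regular fiber. Choose $N$ such that $h^2\notin N$ and $N\cap\langle f\rangle\subset\langle h\rangle$ for each exceptional fiber $f$. The second condition removes the exceptional fibers. If $x\in N\cap\pi_1(J)$ reversed the fibers, then $h^{-2}=xhx^{-1}h^{-1}$ would lie in $N$. So each component is an oriented circle bundle over a surface with boundary.
\end{proof}

\section{The Ends of Real Hierarchies}\label{sec:ends}

In this section, we treat the terminal pieces with abelian fundamental group, and then show how to simplify the others.

\subsection{Abelian pieces}
The \emph{winding number} of a sutured solid torus with parallel sutures is the geometric intersection number of one suture with a meridian.

\begin{lemma}\label{lem:solid}
Let $E$ be a taut real sutured solid torus with rotating boundary and odd winding number $q$. Then $\RSFH(E)\ne0$.
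\end{lemma}

\begin{proof}
Let $R_0,\dots,R_{2m-1}$ be the annuli of $R(\gamma)$ in cyclic order. The involution preserves this order and exchanges the signs, so $\tau(R_i)=R_{i+m}$ and $m$ is odd. If $m=1$, then $H_1(E,R_-)\cong\Z/q$ and Lemma~\ref{lem:parity} applies.

If $m>1$, choose coherently oriented core curves $c\subset R_0$ and $c'\subset R_m$ bounding an annulus in $\partial E$ that contains $R_1,\dots,R_{m-1}$ and is disjoint from its image. Push its interior into $E$ to obtain a product annulus $A$ with $\partial A=c-c'$. The real surface $A\cup-\tau(A)$ meets $R_0$ in $c+\tau(c')$ and $R_m$ in $-c'-\tau(c)$, so it is nice. Decomposing along it gives an invariant solid torus with two sutures and winding number $q$, together with an exchanged pair of solid tori with $m+1$ longitudinal sutures. The first has $\RSFH\neq0$ by the case $m=1$. The others are taut, so they have $\SFH\ne0$ \cite[Theorem~1.4]{Juh08}. The result follows from Theorem~\ref{thm:BGX}\eqref{it:dec}.
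\end{proof}

\begin{proposition}\label{prop:abelian}
Let $Y\rightsquigarrow\dots\rightsquigarrow Y_n$ be a hierarchy of a connected real sutured manifold. If every terminal piece has abelian fundamental group, then $\RSFH(p^{-1}(Y_n))\neq0$ for every sufficiently deep real cover $p$ of $Y$.
\end{proposition}

\begin{proof}
An exchanged pair of components of $p^{-1}(Y_n)$ contributes a non-zero factor because it is taut. An invariant ball does so by Lemma~\ref{lem:parity}. It remains to consider invariant lifts of a terminal piece $E$ that is a solid torus or a thickened torus.

Let $T$ be a component of $\partial E$. The map $\pi_1(T/\tau)\cong\Z^2\to G_E$ is onto. If $G_E$ is torsion-free, then by Lemma~\ref{lem:unwrap} there are no invariant lifts in deep covers.

Otherwise $E$ is a solid torus whose meridian is twice an odd element $\nu\in\pi_1(T/\tau)$. Suppose that $E$ has $2m$ sutures and winding number $q$. A straight path covering $\nu$ is half of a meridian, so it crosses the sutures $mq$ times. Its endpoints are exchanged by $\tau$, so they lie in regions of opposite sign. Hence $q$ is odd. An invariant lift of $E$ has rotating boundary and winding number dividing $q$, so Lemma~\ref{lem:solid} applies to it.
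\end{proof}

\subsection{Pieces with incompressible boundary}
Let $E$ be a ball or a connected irreducible manifold bounded by a non-empty union of tori. If $\pi_1(E)$ is abelian, set $\mathrm{ht}(E)=0$. Otherwise $\partial E$ is incompressible, and we consider the JSJ decomposition of $E$. Call a piece of this decomposition \emph{outer} if it meets $\partial E$. The \emph{height} $\mathrm{ht}(E)\ge1$ is the least $D$ such that every piece is the first term of a chain of at most $D$ successively adjacent pieces whose last term is outer.

\begin{lemma}\label{lem:height}
Height does not increase under finite covers. Moreover, suppose that $\mathrm{ht}(E)\geq1$, and that $E'\subset E$ is a connected submanifold, bounded by incompressible tori, which is disjoint from the outer pieces. Then $\mathrm{ht}(E')<\mathrm{ht}(E)$.
\end{lemma}

\begin{proof}
The JSJ decomposition of a cover is the preimage of the JSJ decomposition, once parallel tori are identified, and chains lift. For the second statement, isotope each component of $\partial E'$ to be parallel to a JSJ torus or vertical in a Seifert piece. Each JSJ piece of $E'$ is then a piece of $E$ or a vertical submanifold of one. From it, follow a path through a shortest chain of pieces of $E$. The path leaves $E'$ before it reaches the last term of the chain.
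\end{proof}

Rotating tori can occur in the interior of a Seifert piece. We will remove them using the following arcs.

\begin{lemma}\label{lem:arcs}
Let $\sigma$ be an orientation-preserving involution of a compact connected oriented surface $B$, and let $c$ be a boundary circle with $\sigma(c)\ne c$. There is a $\sigma$-invariant family of disjoint arcs, each joining $c$ to $\sigma(c)$, such that every $\sigma$-invariant complementary region is a disk or an annulus.
\end{lemma}

\begin{proof}
Let $O=B/\sigma$, an orientable orbifold with cone points of order two, and let $w\colon\pi_1^{\mathrm{orb}}(O)\to\Z/2$ classify the cover. Let $\bar c$ be the image of $c$. Consider embedded arcs in $O$ that avoid the cone points and have both ends on $\bar c$. Call such an arc \emph{odd} if its lifts join $c$ to $\sigma(c)$. Odd arcs are essential, so there is a finite maximal family of disjoint, pairwise non-parallel odd arcs. We take its preimage in $B$.

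An invariant complementary region lies over a region $Q\subset O$ on which $w$ is non-trivial. Choose a component $e$ of $Q\cap\bar c$ as a basepoint. Suppose that $Q$ is neither an annulus nor a disk with one cone point. Then the standard generators of $\pi_1^{\mathrm{orb}}(Q)$, coming from the handles, the cone points and the other boundary circles, are simple loops based at $e$, none of which is parallel to the boundary circle containing $e$. The class $w$ is non-zero on one of them. This loop gives an odd arc that is disjoint from the family and not parallel to any of its members, contradicting maximality.
\end{proof}

\begin{proposition}\label{prop:peel}
Let $W$ be a connected taut real sutured manifold with toral boundary and $\mathrm{ht}(W)\ge1$. Suppose that no component of $\partial W$ is invariant, and that every Seifert piece of $W$ has the form $B\times S^1$ with $\chi(B)<0$. Then $W$ has a hierarchy whose terminal pieces all have height less than $\mathrm{ht}(W)$.
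\end{proposition}

\begin{proof}
By \cite{MS86}, we may assume that $\tau$ preserves the JSJ decomposition and the Seifert fibrations.

\noindent\textbf{Step 1: vertical decompositions.} Let $J=B\times S^1$ be an outer piece such that $\tau$ preserves $J$ and the orientation of its fibers. Choose a circle $c\subset\partial B$ with $c\times S^1\subset\partial W$. The induced involution $\sigma$ of $B$ preserves orientation and moves $c$. Take the arcs of Lemma~\ref{lem:arcs}, direct them all from $c$ to $\sigma(c)$, and let $S$ be the union of the oriented vertical annuli over them. Since $\sigma$ reverses these directions, $S$ is real.

Isotope the sutures on $c\times S^1$, and symmetrically those on $\sigma(c)\times S^1$, so that they are either transverse to the fibers or are fibers. In the first case $S$ is good. In the second case we place all the curves of $\partial S$ on $c\times S^1$ in a single component of $R(\gamma)$. They are parallel and coherently oriented, so $S$ is nice.

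Decompose along $S$. The part of $c\times S^1$ or $\sigma(c)\times S^1$ between two consecutive curves of $\partial S$ now lies between a positive and a negative copy of a component of $S$. In the transverse case, the arcs of the old sutures in this annulus join into a single curve isotopic to a fiber. In the other case, the annulus contains an odd number of sutures, all of them fibers. The result is thus irreducible, it has toral boundary, and every boundary component carries sutures, all of which are $\pi_1$-injective. It is therefore taut.

Do this for every such $J$, and call the result $W_1$. Apart from solid tori and thickened tori, $W_1$ consists of the non-outer pieces of $W$ and of pieces that we call \emph{remnants}. A remnant is either an outer piece of $W$ that was not cut, or a piece $Q\times S^1$ with $\chi(Q)<0$, where $Q$ is a complementary region of the arcs. In the latter case $\sigma(Q)\neq Q$.

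\noindent\textbf{Step 2: properties of remnants.} We claim that each remnant $J$ satisfies the following.
\begin{enumerate}
\item[(a)] $J$ contains a component of $\partial W_1$ that is not invariant.
\item[(b)] No incompressible rotating torus in $W_1$ is isotopic to a non-peripheral torus in $J$.
\end{enumerate}
Property (a) holds by hypothesis if $J$ was not cut, and because $\tau(J)\neq J$ otherwise. Suppose that a torus $T$ violates (b). Then $J$ is Seifert fibered, and $T$ is isotopic to a vertical torus in $J$ and is not isotopic into any other piece. Hence $\tau(J)=J$. By Step~1, $J$ was not cut and $\tau$ reverses its fiber $h$. On the other hand, $\tau$ acts trivially on $\pi_1(T)$, so $h$ is conjugate to $h^{-1}$ in $\pi_1(W)$. A conjugating element normalizes the centralizer of $h$, which is $\pi_1(J)$. This subgroup fixes a unique vertex of the JSJ tree, so the element lies in $\pi_1(J)$. This is impossible, because $h$ is central there.

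\noindent\textbf{Step 3: the terminal pieces.} Continue with any hierarchy of $W_1$. Let $E'$ be a terminal piece with non-abelian fundamental group. By Lemma~\ref{lem:good}, it is bounded by rotating tori that are incompressible in $W_1$. Isotope them to be peripheral or vertical in the JSJ pieces of $W_1$. By (b), each remnant lies, up to collars, either inside or outside $E'$.

Suppose that a remnant lies inside $E'$. By (a), some component of $\partial E'$ is parallel to a non-invariant component $T_0$ of $\partial W_1$. That component of $\partial E'$ was invariant before the isotopy, so $T_0$ is parallel to $\tau(T_0)\neq T_0$. The component of $W_1$ containing $E'$ is then a thickened torus, which contradicts the choice of $E'$. Hence $E'$ can be isotoped off the outer pieces of $W$, and Lemma~\ref{lem:height} gives $\mathrm{ht}(E')<\mathrm{ht}(W)$.
\end{proof}

\section{Detection in Finite Covers}\label{sec:detection}

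In this section, we prove a non-vanishing theorem for arbitrary good sequences and deduce the detection results from it.

\subsection{Non-vanishing}

\begin{theorem}\label{thm:nonvanishing}
Let $Y$ be a connected taut real sutured manifold, and let $Y\rightsquigarrow\dots\rightsquigarrow Y'$ be a good sequence, possibly of length zero. Then $\RSFH(p^{-1}(Y'))\ne0$ for every sufficiently deep real cover $p$ of $Y$.
\end{theorem}

\begin{proof}
Extend the sequence to a hierarchy ending in $Y_n$, and let $D$ be the largest height of a terminal piece. We use induction on $D$, for all $Y$ and all such hierarchies at once. No assumption is made on $\fix(\tau)$. If $D=0$, the result follows from Proposition~\ref{prop:abelian} and Lemma~\ref{lem:good}.

Suppose that $D\geq1$. For each terminal piece $E$ of positive height, apply Lemma~\ref{lem:unwrap} to the components of $\partial E$ and Lemma~\ref{lem:product} to the Seifert pieces of $E$. Let $N\subset\pi_1(Y)$ be a finite-index subgroup, normal in $G$, for which all of these conclusions hold. Let $q_1,\dots,q_r$ be the real covers with fundamental group $N$.

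Fix $j$ and lift the hierarchy along $q_j$. We extend the resulting good sequence to a hierarchy, treating the components $W$ of $q_j^{-1}(Y_n)$ one orbit at a time.
\begin{itemize}
\item If $W$ is not invariant, take any hierarchy of its orbit. The terminal pieces are not invariant, so they are balls.
\item If $\pi_1(W)$ is abelian, take any hierarchy. The terminal pieces have height zero by Lemma~\ref{lem:good}.
\item Otherwise $W$ satisfies the hypotheses of Proposition~\ref{prop:peel}, and $\mathrm{ht}(W)\le D$ by Lemma~\ref{lem:height}. Take the hierarchy given by that proposition.
\end{itemize}
All terminal pieces of the extended hierarchy have height less than $D$. By induction there is a finite-index subgroup $N_j\subset N$ such that the preimage of $Y'$ has $\RSFH\neq0$ in every real cover that factors through $q_j$ and has fundamental group contained in $N_j$.

Every real cover of $Y$ with fundamental group contained in $N\cap N_1\cap\dots\cap N_r$ factors through some $q_j$. This completes the induction.
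\end{proof}

\subsection{Tautness and products}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $Y$ is not taut. A compressing disk for $R(\gamma)$, or a homologous surface of smaller norm, lifts to any finite cover. Every real cover is therefore irreducible and not taut, and Theorem~\ref{thm:BGX}\eqref{it:van} applies.

If $Y$ is a product, then so is $\wt Y$. Its involution is equivalent to one of the form $(x,s)\mapsto(\eta(x),-s)$ \cite{KT77}. It has a real Heegaard diagram with no curves, so $\RSFH(\wt Y)$ has rank one.

Now suppose that $Y$ is taut and not a product. By Theorem~\ref{thm:nonvanishing}, it suffices to show that $\dim\RSFH(\wt Y)$ is even in deep covers. If $R_-(\wt\gamma)$ is disconnected, then $H_1(\wt Y,R_-(\wt\gamma))$ is infinite, and this follows from Lemma~\ref{lem:parity}. We may therefore assume that $R_-(\gamma)$ is connected. Its fundamental group $H$ injects into $\pi=\pi_1(Y)$, and $H\ne\pi$ since $Y$ is not a product \cite[Theorem~10.2]{Hem76}.

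We now use the doubling argument of Long and Niblo \cite{LN91}. The group $\pi*_H\pi$ of the double of $Y$ along $R_-(\gamma)$ is residually finite \cite{Hem87}. Choose $x\in\pi\setminus H$ and a finite quotient in which the two copies of $x$ have different images. The two induced homomorphisms from $\pi$ agree on a proper finite-index subgroup containing $H$. Let $N$ be its normal core, so that $HN\ne\pi$. The preimage of $R_-(\gamma)$ is disconnected in every cover with fundamental group contained in $N$.
\end{proof}

\subsection{The Thurston norm and fiberedness}

\begin{proof}[Proof of Theorem~\ref{thm:polytope}]
If $V=0$, the statement is Theorem~\ref{thm:nonvanishing}. Otherwise let $a\in V$ be a non-zero integral class. Since $\partial$ is injective, Theorem~\ref{thm:BGX}\eqref{it:surf} gives a taut decomposition $Y\rightsquigarrow Y_a$ along a good real surface $S_a$ with $[S_a]=2a$. As $\SFH(Y_a)\neq0$, the classical results recalled in Section~\ref{sec:prelim} give
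\[
m(a):=\min_{\ell\in P}\ell(a)=\tfrac14c(S_a,t).
\]
Let $p$ be a real cover of degree $n$. A $\mathrm{Spin}^c$ structure that is outer for $S_a$ pulls back to one that is outer for $p^{-1}(S_a)$, so $c(p^{-1}(S_a),p^*t)=n\,c(S_a,t)$. By Theorem~\ref{thm:BGX}\eqref{it:adj}, every $\ell\in P^R(p)$ satisfies $\ell(a)\geq m(a)$. This holds for all $a$, so $P^R(p)\subset P$. Theorem~\ref{thm:BGX}\eqref{it:dec} also gives
\begin{equation}\label{eq:face}
\bigoplus_{\ell_\s(a)=m(a)}\RSFH(\wt Y,\s)\cong\RSFH(p^{-1}(Y_a)).
\end{equation}

For each of the finitely many vertices $v$ of $P$, choose a non-zero integral class $a$ whose minimum on $P$ is attained only at $v$. By Theorem~\ref{thm:nonvanishing}, the groups \eqref{eq:face} for these classes are all non-zero once $p$ is sufficiently deep. Then $P^R(p)$ contains every vertex of $P$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:knots}]
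Take $F$ to have minimal genus and to meet each meridional suture once, so that it is good. We do not assume that it is real. The class $a=[F]$ spans $V$, and $P$ is an interval of length $2g$ \cite{OS04}. The first statement is thus a case of Theorem~\ref{thm:polytope}. The lowest summand is the group \eqref{eq:face}.

If $K$ is fibered, then $\SFH(Y_a)$ has rank one. The components of $Y_a$ are then products \cite[Theorem~9.7]{Juh08}, and so are those of $p^{-1}(Y_a)$. Hence \eqref{eq:face} has rank one.

If $K$ is not fibered, let $Z$ be the result of decomposing $Y$ along $F$. It is not a product, so the fundamental group of $R_-(Z)\simeq F$ is a proper subgroup of $\pi_1(Z)$. This subgroup is separable in $\pi_1(Y)$, as is the fundamental group of any embedded incompressible surface \cite{PW14}. In a deep cover, each component of $p^{-1}(Z)$ therefore has disconnected $R_-$, and $\dim\SFH(p^{-1}(Z))$ is even. The groups $\SFH(p^{-1}(Z))$ and $\SFH(p^{-1}(Y_a))$ are the same outer summand of $\SFH(\wt Y)$. By Lemma~\ref{lem:parity}, the group \eqref{eq:face} has even rank.
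\end{proof}

\section{Surgery on Periodic Links}\label{sec:surgery}

In this section, we prove Theorem~\ref{thm:surgery} by placing the two manifolds in an exact triangle whose third term has no generators.

\subsection{Adapted diagrams}
We may treat one component $k$ of the link at a time. Let $\mu$ be its meridian and let $T$ be the boundary of an invariant neighborhood. The involution acts on $T$ as translation by half of a primitive class $v$, with $v\not\equiv\mu\pmod2$. A slope is at even distance from $\mu$ exactly when it is congruent to $\mu$ modulo two. The involution then extends freely over the filling, and the new core is again a periodic knot.

It suffices to consider slopes at distance two. Indeed, given a slope $a/b$ with $b\geq2$ even, choose $r,s$ with $|as-br|=1$ and $0<s\le b/2$. The slope $(a-2r)/(b-2s)$ is at distance two from $a/b$ and has a smaller even denominator, and we can iterate.

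A slope at distance two from $\mu$ can be written as $\mu\pm2\lambda$ for two framings $\lambda$, which differ by $\mu$. We choose the one with $\lambda\not\equiv v\pmod 2$. With this framing, a neighborhood of $k$ has the form $A\times[-1,1]$, where $A=[-1,1]\times\R/2\pi\Z$ and
\[
\tau(r,\theta,s)=(-r,\theta+\pi,-s).
\]
We identify $A$ with $A\times\{0\}$, so that $k$ is its core.

\begin{lemma}\label{lem:adapted}
There is a real Heegaard diagram of $Y$ with $A\subset\Sigma$, in which $\alpha_1\cap A=\{\theta=0\}$ and the other $\alpha$-curves are disjoint from $A$. Replacing $\alpha_1$ by its image under a Dehn twist along $k$, of the appropriate sign, gives a real diagram of the manifold $Y'$ obtained by $(\mu\pm2\lambda)$-surgery.
\end{lemma}

\begin{proof}
The exterior $X$ of $k$, with two further sutures along $\partial A$, is a balanced real sutured manifold. Choose a real diagram $(\Sigma_X,\{\alpha_2,\dots,\alpha_d\})$ for it, and set $\Sigma=\Sigma_X\cup A$. Compressing $\Sigma$ along these curves gives a copy of $R_-(\gamma)$ and the boundary of the solid torus $A\times[-1,0]$. Take $\alpha_1$ to be a meridian of this solid torus.

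Since $\tau$ reverses the orientation of $\Sigma$, twisting $\alpha_1$ along $k$ twists $\beta_1$ in the opposite direction. The two compression bodies are therefore reglued by the square of the twist. This is $\pm\frac12$-surgery on $k$ relative to the framing of $A$, and the involution on $X$ is unchanged.
\end{proof}

Let $\zeta_1\subset A$ be the curve $r=\frac12\cos2\theta$, which meets $\alpha_1$ once. Let $\delta_1$ be the twisted curve of Lemma~\ref{lem:adapted}. We draw it as a small perturbation of a resolution of $\alpha_1\cup\zeta_1$ that meets each of these curves once. For $i>1$, let $\zeta_i$ and $\delta_i$ be small Hamiltonian translates of $\alpha_i$.

\begin{lemma}\label{lem:admissible}
After an isotopy of $\bm\alpha$ supported away from $A$, these curves can be chosen with the following property. Let $\mathcal P$ be a non-negative domain that vanishes near $\partial\Sigma$. If $\partial\mathcal P$ is a combination of the curves of $\bm\alpha,\bm\zeta,\bm\delta$, small Hamiltonian translates of them, and their images under $\tau$, then $\mathcal P=0$.
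\end{lemma}

\begin{proof}
We adapt the winding argument of \cite[Proposition~3.15]{Juh06}. The curve $k$ is non-separating. Hence there are disjoint properly embedded arcs $e_j\subset\Sigma\setminus A$ such that any class in $H_1(\Sigma)$ that pairs trivially with all of them is a multiple of $[k]$. Choose their set of endpoints to be disjoint from its image under $\tau$. Along two parallel copies of each $e_j$, push all the $\alpha$-curves by finger moves, towards one end on the first copy and towards the other end on the second.

Fix an anti-invariant area form equal to $dr\wedge d\theta$ on $A$. Now choose $\bm\zeta$ and $\bm\delta$ so that the domain bounded by $\alpha_1$, $\zeta_1$ and $\delta_1$ has signed area zero. The domains between Hamiltonian translates also have area zero, as does the domain between $\zeta_1$ and $\tau(\zeta_1)=\{r=-\frac12\cos2\theta\}$.

Write $\partial\mathcal P=x+\tau(y)$, where $x$ and $y$ are combinations of the curves of $\bm\alpha,\bm\zeta,\bm\delta$ and their translates. Inside the two sets of fingertips near $e_j$, the multiplicities of $\mathcal P$ are $x\cdot e_j$ and $-x\cdot e_j$. These must vanish, so $[x]$ is a multiple of $[k]$. As $\partial\mathcal P$ is null-homologous, so is $[y]$. It follows that $\mathcal P$ is a combination of the domains listed above and their images under $\tau$. It has area zero, and so it is zero.
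\end{proof}

\subsection{The exact triangle}

\begin{proof}[Proof of Theorem~\ref{thm:surgery}]
The curves $\alpha_1,\zeta_1,\delta_1$ lie in a punctured torus disjoint from the remaining curves of $\bm\alpha,\bm\zeta,\bm\delta$, and they meet pairwise once. In one of their two cyclic orders, these three systems are therefore the ones used in Ozsv\'ath and Szab\'o's proof of the surgery exact triangle \cite[Section~4]{OS05}. That proof has two inputs. The first is a count of polygons with all sides on $\T_\alpha,\T_\zeta,\T_\delta$ and their translates, which does not involve $\tau$. The second is the set of $A_\infty$ relations for polygons with one further side on a fourth Lagrangian.

We take the fourth Lagrangian to be $M^R$, as in the construction of the triangle maps in \cite[Section~3.3]{BGX26}. A polygon with a side on $M^R$ doubles to a symmetric polygon with a non-negative domain on $\Sigma$. By Lemma~\ref{lem:admissible}, only finitely many domains occur with given vertices. No disks or spheres bubble off, since the domains vanish near $\partial\Sigma$ and the diagrams are balanced. The $A_\infty$ relations thus hold, and there is an exact triangle relating
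\[
\mathit{HF}(\T_\alpha,M^R)=\RSFH(Y),\qquad \mathit{HF}(\T_\delta,M^R)=\RSFH(Y'),\qquad \mathit{HF}(\T_\zeta,M^R).
\]

A generator of the third complex is a $\tau$-invariant tuple with exactly one point $z$ on $\zeta_1$. The only curve of $\tau(\bm\zeta)$ that meets $A$ is $\tau(\zeta_1)$, so $z\in\zeta_1\cap\tau(\zeta_1)$. Then $\tau(z)$ also belongs to the tuple and lies on $\zeta_1$, so $\tau(z)=z$. But $\tau$ acts freely on $A$. Hence the third complex is zero, and the first two groups are isomorphic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
By Theorems~\ref{thm:main} and~\ref{thm:surgery}, the surgered manifold has $\RSFH\neq0$. If it is irreducible, it is taut by Theorem~\ref{thm:BGX}\eqref{it:van}.
\end{proof}

\begin{example}\label{ex:even}
Let $E$ be a taut real sutured solid torus with rotating boundary and even winding number. By the proof of Proposition~\ref{prop:abelian}, the group $G_E$ is torsion-free, so $\tau$ is free and the core is a periodic knot. Surgery on the core along the slope of the sutures is even, and it makes the sutures meridional. The result is not taut, so $\RSFH(E)=0$. Together with Lemma~\ref{lem:solid}, this shows that a terminal solid torus has non-zero real sutured Floer homology if and only if its winding number is odd.
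\end{example}

\end{document}
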